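# Tate resolutions on quotient stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fløystad and Eisenbud–Fløystad–Schreyer identified $D^b(\operatorname{coh}\mathbb P^n)$ with a homotopy category of exact free complexes over an exterior algebra. We extend this to $X=[U/G]$, where $G$ is any affine algebraic group over any field and $U$ is an invariant open subset of a representation. The equivalence holds, with a natural finiteness condition on the exterior side, if and only if $X$ is proper. We also show that a fixed finite window determines every Tate resolution. For complete simplicial toric stacks, it follows that the exactness properties of Brown and Erman characterize Tate resolutions. In the toric case we also give a closed formula for them.

## 1. Introduction

### 1.1. Previous results

Let $V$ be a finite-dimensional vector space over a field $k$. Put $W=V^*$, $S=\operatorname{Sym}W$ and $E=\Lambda V$.

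Refining [BGG], Fløystad [Fl, Theorems 3.2.1 and 3.3.1] proved that $D^b(\operatorname{coh}\mathbb P(W))$ is equivalent to the homotopy category of acyclic complexes of finitely generated graded free $E$-modules. The terms of the minimal complex attached to a sheaf, its *Tate resolution*, record the cohomology of all twists of the sheaf; see also [EFS]. Fløystad also proved an equivariant version for linearly reductive groups [Fl, §9].

The main later extensions are the following.

* Eisenbud, Erman and Schreyer [EES] constructed Tate resolutions on products of projective spaces and showed how to compute them.
* Brown and Erman [BE] constructed them on all projective toric stacks, as differential $E$-modules. They proved the cohomology formula and one exactness property for each irrelevant set of variables. They obtained the equivalence of categories, and a construction by free resolutions, for weighted projective stacks.
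* There are BGG-type correspondences for toric complete intersections [Ba] and for projective schemes [Bo]. These describe the derived category by Koszul duality and localization, rather than by Tate resolutions.

This left three problems for general toric stacks (compare [BE, §7]). Do the exactness properties give an equivalence of categories? Do they determine the Tate resolution of a given sheaf? Can that resolution be computed over $E$?

We solve these problems, the first in much greater generality. To my knowledge no such theory was available for nonabelian quotient presentations, such as those of Grassmannians and quiver moduli.

### 1.2. Definitions

Let $G$ be an affine group scheme of finite type over $k$ acting linearly on $V$. It need not be smooth or reductive. Regard $V$ as $\operatorname{Spec}S$, let $U\subset V$ be a $G$-stable open subscheme, and put
$$Z=V\setminus U,\qquad X=[U/G].$$
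Quasi-coherent sheaves on $X$ are equivariant quasi-coherent sheaves on $U$. Write $D(X)=D(\operatorname{QCoh}X)$. We identify $D^b(\operatorname{coh}X)$ with the full subcategory of complexes with bounded coherent cohomology. All $G$-modules are rational, possibly of infinite dimension.

Place $V\subset E$ in cohomological degree $1$. A **dg module** is a complex $(N,d)$ of $G$-modules with an equivariant graded $E$-module structure such that $dv=-vd$ for $v\in V$. Homotopies are $G$-linear and anticommute with $V$. Let $K$ be the homotopy category of dg modules. The **socle** of $N$ is the subcomplex $\operatorname{soc}N=\{t:Vt=0\}$.

Choose dual bases $e_1,\dots,e_n$ of $V$ and $x_1,\dots,x_n$ of $W$, and define
$$\mathbf LN=\Big(S\otimes N,\ 1\otimes d-\sum x_i\otimes e_i\Big),\qquad \Phi N=\widetilde{\mathbf LN}\,|_U\in D(X).$$
For a point $v$ of the scheme $V$, the fibre of $\mathbf LN$ at $v$ is
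$$N(v)=(\kappa(v)\otimes N,\ d-v).$$

A dg module $T$ is **admissible** if it is free over $E$ and $\operatorname{soc}T$ is a K-injective complex of injective $G$-modules. K-injectivity is automatic if $T$ is bounded below. If $G$ is linearly reductive, admissible just means free over $E$.

**Definition.** A **Tate module** is an admissible dg module $T$ such that $T(v)$ is acyclic for all $v\in Z$. Tate modules form a full triangulated subcategory $\operatorname{Tate}(X)\subset K$. An admissible module $T$ is called

* **minimal** if $d$ kills every simple graded $G$-submodule of $\operatorname{soc}T$;
* **finite** if it is bounded below, $\operatorname{soc}T$ has bounded cohomology, and $\dim\operatorname{Hom}_G(A,T^i)<\infty$ for all $i$ and all simple $G$-modules $A$;
* **locally finite**, for linearly reductive $G$, if $\dim\operatorname{Hom}_G(A,\bigoplus_iT^i)<\infty$ for all simple $A$.

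### 1.3. Results

**Theorem A.** *The functor $\Phi:\operatorname{Tate}(X)\to D(X)$ is an equivalence. Each $F\in D(X)$ corresponds to a minimal Tate module $\mathbf T(F)$, unique up to isomorphism. For every simple $G$-module $A$,*
$$\operatorname{Hom}_G(A,\operatorname{soc}\mathbf T(F)^i)\cong H^i(X,A^*\otimes F).\tag{1}$$
*If $Z=\bigcup_\alpha G\cdot V_\alpha$ for linear subspaces $V_\alpha\subset V$, then an admissible $T$ is a Tate module if and only if every $T/V_\alpha T$ is acyclic.*

Theorem A follows fairly directly from Koszul duality. The main result concerns coherent sheaves.

**Theorem B.** *The following are equivalent.*

1. *$X$ is proper over $k$.*
2. *$\Phi$ restricts to an equivalence from the homotopy category of finite Tate modules onto $D^b(\operatorname{coh}X)$.*

*If $G$ is linearly reductive, they are also equivalent to:*

3. *$\Phi$ restricts to an equivalence from the homotopy category of locally finite Tate modules onto $D^b(\operatorname{coh}X)$.*

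For $G=\mathbb G_m$ and $U=V\setminus0$, this recovers the equivalence of [Fl] after regrading. Theorem B also covers stacks with wild stabilizers, which have infinite cohomological dimension.

On projective space a Tate resolution is determined by one differential. To state our analogue, let $B\subset k[G]$ be a finite-dimensional subcoalgebra. For a $G$-module $A$, let $A_B$ be the largest submodule whose matrix coefficients lie in $B$. For a dg module $T$, put
$$T\langle B\rangle=E\cdot T_B\subset T.$$
This is a dg submodule. If $G$ is linearly reductive, $B$ amounts to a finite set of irreducible representations, and $T_B$ is the sum of their isotypic components. In that case $T\langle B\rangle$ is finite-dimensional whenever $T$ is locally finite.

**Theorem C.** *Suppose $X$ is separated. There is a finite-dimensional subcoalgebra $B$, depending only on $(G,V,U)$, such that for all bounded below $F,F'\in D(X)$,*
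$$\mathbf T(F)\langle B\rangle\cong\mathbf T(F')\langle B\rangle\quad\Longrightarrow\quad F\cong F'.$$

Now take a complete fan with $n$ rays. Let $S$ be its Cox ring, graded by the class group $\mathrm{Cl}$, and let $G=\operatorname{Hom}(\mathrm{Cl},\mathbb G_m)$. Let $\Delta$ be the simplicial complex of sets of rays that lie in a common cone. The toric stack is $X=[U/G]$, where
$$U=\{v:\{i:v_i=0\}\in\Delta\}.$$
For a smooth fan it is the toric variety. Here dg modules are the differential $E$-modules of [BE].

**Theorem D.** *Let $X$ be the toric stack of a complete fan.*

1. *Consider the locally finite free dg modules $T$ such that $T/(e_i:i\notin\tau)T$ is acyclic for every minimal nonface $\tau$ of $\Delta$. The functor $\Phi$ identifies their homotopy category with $D^b(\operatorname{coh}X)$ if and only if the fan is simplicial. None of these exactness conditions follows from the others.*
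2. *Suppose the fan is projective. Let $M$ be a finitely generated graded $S$-module with associated sheaf $F$. A minimal Tate module that contains the BGG transform $\mathbf RM$ of §2, and has the same graded ranks as $\mathbf T(F)$, is isomorphic to $\mathbf T(F)$.*
3. *The module $\mathbf T(\mathcal O_X)$ is obtained from the minimal free resolution of the Stanley–Reisner ring $k[\Delta]$ by the explicit substitution (5) below. If $F$ is associated with a bounded complex $M$ of finitely generated graded $S$-modules, then $\mathbf T(F)$ is homotopy equivalent to $N\otimes_k\mathbf T(\mathcal O_X)$, where $N$ is an explicit finite-dimensional truncation of $\mathbf RM$.*

**Example (GIT quotients).** Let $G$ be split reductive and let $U$ be the semistable locus of a character $\chi$. The Hilbert–Mumford criterion [Ki] gives
$$Z=\bigcup_{\langle\chi,\lambda\rangle<0}G\cdot V^{\lambda\ge0},$$
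where $\lambda$ runs over the cocharacters of a split maximal torus. Only finitely many subspaces occur, so Tate modules are defined by finitely many exactness conditions. If $S^G=k$ and all semistable points are stable, then $X$ is proper and Theorem B gives the equivalence. This includes moduli of representations of acyclic quivers when semistability equals stability.

For $\operatorname{Gr}(r,m)$, take $G=\mathrm{GL}_r$ and let $V$ be the space of $m\times r$ matrices. In characteristic zero, $D^b(\operatorname{coh}\operatorname{Gr}(r,m))$ is the homotopy category of locally finite equivariant free dg modules satisfying a single condition: they are exact after all exterior variables outside the first column are set to zero. By (1), their socles record the cohomology of $F$ tensored with all rational Schur functors of the tautological bundle.

## 2. Koszul functors and minimal models

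This section adapts standard material from [Fl], [EFS] and [Kr, Appendix B].

Let $\omega=\Lambda W\cong\operatorname{Hom}_k(E,k)$, with $\Lambda^pW$ in degree $-p$ and $V$ acting by contraction. Let $\epsilon:\omega\to\Lambda^0W=k$ be the projection. For a complex $M$ of equivariant $S$-modules, define the dg module
$$\mathbf RM=\omega\otimes M,\qquad d(\alpha\otimes m)=(-1)^{|\alpha|}\alpha\otimes dm+\sum e_i\alpha\otimes x_im.$$
It is free over $E$, with socle $M$.

**Lemma 2.1.** *The functor $\mathbf L$ is left adjoint to $\mathbf R$, both on complexes and on homotopy categories. The counit $\mathbf L\mathbf RM\to M$ is a quasi-isomorphism.*

*Proof.* The $E$-module $\omega\otimes M$ is coinduced from $M$. So equivariant $E$-linear maps $f:N\to\omega\otimes M$ correspond to $G$-linear maps $\bar f=(\epsilon\otimes1)f:N\to M$. These in turn correspond to equivariant $S$-linear maps $S\otimes N\to M$. On both sides the chain map condition reads
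$$d\bar f-\bar fd+\sum x_i\bar fe_i=0.$$
Likewise, on both sides the boundary of a homotopy $h$ corresponds to $d\bar h+\bar hd-\sum x_i\bar he_i$.

The counit is obtained by tensoring the Koszul bimodule resolution $S\otimes\omega\otimes S\to S$ with $M$ over $S$. That resolution is a homotopy equivalence of complexes of right $S$-modules. ∎

We use two standard facts.

* **(F1)** Over a ring of finite global dimension, every complex of free modules computes derived tensor products. In particular $N(v)=\kappa(v)\otimes^L_S\mathbf LN$.
* **(F2)** Over a commutative noetherian ring, a complex whose derived fibres at all primes vanish is acyclic [Ne, Lemma 2.12].

**Lemma 2.2.** *Let $T$ be a dg module that is free over $E$.*

(a) *The inclusion $\operatorname{soc}T\to\mathbf LT$ is a quasi-isomorphism.*

(b) *For a linear subspace $V'\subset V$, the complex $T/V'T$ is acyclic if and only if $T(v)$ is acyclic for all points $v$ of $V'$.*

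*Proof.* Choose the basis so that $e_1,\dots,e_r$ span $V'$, and let $T'=\{t:V't=0\}$. The complex $k[V']\otimes_S\mathbf LT=k[V']\otimes T$ has differential $d-\delta$, where $\delta=\sum_{i\le r}x_i\otimes e_i$. Since $T$ is free over $\Lambda V'$, exactness of the Koszul complex shows that $\delta$ is exact on the quotient $(k[V']\otimes T)/T'$.

Let $z$ be a $(d-\delta)$-cycle in this quotient, and let $z_m$ be its component of highest polynomial degree $m$. Then $\delta z_m=0$. So $z_m=\delta y$ with $y$ of polynomial degree $m-1$; in particular $z_m=0$ if $m=0$. The cycle $z+(d-\delta)y$ has smaller polynomial degree. By induction $z$ is a boundary.

Thus $T'\to k[V']\otimes_S\mathbf LT$ is a quasi-isomorphism. Taking $V'=V$ gives (a). Multiplication by $e_1\cdots e_r$ identifies $T/V'T$ with $T'$ up to shift and sign. So (b) follows from (F1) and (F2) over $k[V']$. ∎

Let $\mathfrak s(T)$ be the sum of the simple graded $G$-submodules of $\operatorname{soc}T$. It is essential in $T$ in the category of graded equivariant $E$-modules. The functor $\mathfrak s$ preserves homotopies and mapping cones.

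**Lemma 2.3.** *Let $T$ be admissible.*

(a) *As a graded equivariant $E$-module, $T\cong\omega\otimes\operatorname{soc}T$, and this module is injective.*

(b) *$T$ is the direct sum of a minimal admissible module and a contractible one.*

(c) *A homotopy equivalence between minimal admissible modules is an isomorphism.*

(d) *If $\operatorname{soc}T$ is acyclic, then $T$ is contractible.*

*Proof.* (a) A graded $G$-linear retraction $T\to\operatorname{soc}T$ induces a map $T\to\omega\otimes\operatorname{soc}T$. This is a map of injective $E$-modules that is bijective on socles, so it is an isomorphism. Coinduction preserves injectives.

(b) By semisimplicity, write $\mathfrak s(T)=H\oplus A\oplus dA$, with $d$ zero on $H$ and injective on $A$. Let $J\subset T$ be an injective hull of $A$ as a graded equivariant $E$-module. The map
$$J\oplus J[-1]\to T,\qquad(a,b)\mapsto a+db$$
is injective on $\mathfrak s$, hence injective. Define $h(a+db)=b$ on its image. By injectivity of $J$, extend $h$ to a $G$-linear map $T\to J$ of degree $-1$ that anticommutes with $V$.

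Then $dh+hd$ is a retraction of $T$ onto the contractible dg submodule $J\oplus dJ$. Its kernel $T'$ is admissible. Moreover $\mathfrak s(T')\cong H$ has zero differential, so $T'$ is minimal.

(c) A homotopy equivalence of minimal modules is bijective on $\mathfrak s$. It is therefore an isomorphism of injective hulls.

(d) An acyclic K-injective complex is contractible. So $\mathfrak s(T)$ is contractible, and $H=0$ in (b). ∎

## 3. Proof of Theorem A

For $F\in D(X)$, choose a K-injective resolution $F\to\mathcal I$ in $\operatorname{QCoh}X$ with injective terms [St, Tag 079P]. Take it bounded below if $F$ is. Put
$$M_F=\Gamma(U,\mathcal I),$$
a complex of equivariant $S$-modules. As $U$ is open in $\operatorname{Spec}S$, we have $\widetilde{M_F}|_U=\mathcal I$.

**Step 1: $M_F$ computes the nonequivariant $R\Gamma(U,F)$.** We argue as in [Fl, §8.3]. Let $\mathrm{act},\mathrm{pr}:G\times U\to U$ be the action and the projection. The faithful exact forgetful functor $\operatorname{QCoh}X\to\operatorname{QCoh}U$ has right adjoint $\mathrm{act}_*\mathrm{pr}^*$. So every injective of $\operatorname{QCoh}X$ is a summand of some $\mathrm{act}_*\mathrm{pr}^*\mathcal J$ with $\mathcal J$ injective in $\operatorname{QCoh}U$. Both maps are affine, so
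$$H^i(U,\mathrm{act}_*\mathrm{pr}^*\mathcal J)=k[G]\otimes H^i(U,\mathcal J)=0\qquad(i>0).$$
Since $\Gamma(U,-)$ has finite cohomological dimension, any complex of acyclic sheaves computes $R\Gamma(U,-)$.

**Step 2: $\mathbf RM_F$ is a Tate module.** The functor $\Gamma(U,-)$ from $\operatorname{QCoh}X$ to $G$-modules has the exact left adjoint $\mathcal O_U\otimes-$. It therefore preserves injectives and K-injective complexes. Thus $\mathbf RM_F$ is admissible.

Let $\check C$ be the Čech complex of $\mathcal O_U$ for a finite cover of $U$ by principal open subsets of $V$. By Step 1, $M_F\cong\check C\otimes_SM_F$ in $D(S)$. For $v\in Z$ we have $\kappa(v)\otimes_S\check C=0$. Lemma 2.1 and (F1) now give
$$(\mathbf RM_F)(v)\cong\kappa(v)\otimes_S^LM_F=0.$$

**Step 3: the equivalence.** For every dg module $N$, Lemma 2.1 gives
$$\operatorname{Hom}_K(N,\mathbf RM_F)=\operatorname{Hom}_{K(\operatorname{QCoh}X)}(\Phi N,\mathcal I)=\operatorname{Hom}_{D(X)}(\Phi N,F).$$
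So $F\mapsto\mathbf RM_F$ is right adjoint to $\Phi$. The counit is an isomorphism, again by Lemma 2.1.

Suppose $T$ is a Tate module with $\Phi T=0$. Then $T(v)$ is acyclic for $v\in U$ as well as for $v\in Z$. By (F2), $\mathbf LT$ is acyclic. By Lemmas 2.2(a) and 2.3(d), $T$ is contractible. Applying this to the cone of the unit shows that the unit is an isomorphism on $\operatorname{Tate}(X)$.

Hence $\Phi$ is an equivalence. Moreover, for every dg module $N$ and every Tate module $T$,
$$\Phi:\operatorname{Hom}_K(N,T)\xrightarrow{\ \sim\ }\operatorname{Hom}_{D(X)}(\Phi N,\Phi T).\tag{2}$$

**Step 4: the remaining assertions.** Let $\mathbf T(F)$ be the minimal summand of $\mathbf RM_F$. It is unique by Lemma 2.3(c). Its socle is homotopy equivalent to $M_F$, so
$$H^*(\operatorname{soc}\mathbf T(F))=H^*(U,F).\tag{3}$$
The complex $\operatorname{Hom}_G(A,M_F)=\operatorname{Hom}_X(A\otimes\mathcal O,\mathcal I)$ computes $H^*(X,A^*\otimes F)$. For simple $A$, the homotopy equivalent complex $\operatorname{Hom}_G(A,\operatorname{soc}\mathbf T(F))$ has zero differential. This proves (1).

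Finally, if $v=gv'$ over a field extension, then $g$ identifies $T(v')$ with $T(v)$ over that extension. The last assertion of the theorem therefore follows from Lemma 2.2(b). ∎

## 4. Finite windows

The next proposition is the key to Theorems B and C. Its proof uses a Koszul resolution of the diagonal, which for abelian $G$ is of the kind used in [CK] and [BE]. The idea of splitting the diagonal off a finite approximation goes back to Kontsevich and [BV]. We do not assume that the diagonal is a compact object, since this fails for wild stacks.

**Proposition 4.1.** *Suppose $X$ is separated. For every finite-dimensional subcoalgebra $B\subset k[G]$ there is a finite-dimensional subcoalgebra $B'\supset B$ with the following property.*

*Let $T$ be a Tate module, assumed bounded below unless $G$ is linearly reductive. Write*
$$T\langle B\rangle\xrightarrow{\ \iota\ }T\langle B'\rangle\xrightarrow{\ j\ }T$$
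*for the inclusions. Then there is a morphism $s:\Phi T\to\Phi(T\langle B'\rangle)$ in $D(X)$ with*
$$\Phi(j)\circ s=\mathrm{id},\qquad s\circ\Phi(j\iota)=\Phi(\iota).$$

*Proof.* Write $X\times X=[U\times U/G_1\times G_2]$, where $G_1=G_2=G$. Let $\Phi_2$ be the functor $\Phi$ for this quotient. Formulas involving elements of $G$ are read on points with values in arbitrary $k$-algebras.

**Step 1: the diagonal.** Let $C=\omega\otimes k[G]$, viewed as the space of regular maps $\phi:G\to\omega$. Give it zero differential, and let $G_1\times G_2$ and $V\oplus V$ act by
$$((g_1,g_2)\phi)(g)=g_2\,\phi(g_2^{-1}gg_1),\qquad((v_1,v_2)\phi)(g)=(v_2-gv_1)\cdot\phi(g).$$
These actions are compatible, so $C$ is an equivariant dg module over $\Lambda(V\oplus V)$.

The complex $\Phi_2C$ is the direct image on $U\times U$ of the Koszul complex of the function
$$U\times G\times U\to V,\qquad(u_1,g,u_2)\mapsto gu_1-u_2.$$
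The coordinates of this function form a regular sequence. Hence $\Phi_2C$ is a bounded resolution of $a_*\mathcal O_{G\times U}$, where $a(g,u)=(u,gu)$.

The map $a$ is a base change of the diagonal of $X$. It is affine, and it is proper because $X$ is separated. So it is finite, and $\Phi_2C$ has coherent cohomology.

**Step 2: finite approximation.** The module $C$ is the directed union of its finite-dimensional dg submodules. As a $G_2$-module it is a finite sum of regular representations. So $C_B$, formed with respect to $G_2$, is finite-dimensional. Choose a finite-dimensional dg submodule $Q\supset C_B$.

There is a subcomplex $\mathcal C\subset\Phi_2C$ with coherent terms that contains $\Phi_2Q$ and whose inclusion is a quasi-isomorphism. To construct it, recall that every quasi-coherent sheaf on $X\times X$ is the union of its coherent subsheaves. By descending induction on $i$, choose a coherent subsheaf $\mathcal C^i\subset d^{-1}(\mathcal C^{i+1})$ such that

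* $\mathcal C^i$ contains $(\Phi_2Q)^i$;
* the cycles in $\mathcal C^i$ surject onto $H^i(\Phi_2C)$;
* $d\mathcal C^i=\mathcal C^{i+1}\cap\operatorname{im}d$.

Since $\mathcal C$ is bounded and coherent, it lies in $\Phi_2Q'$ for some finite-dimensional dg submodule $Q'\supset Q$. Inverting $\mathcal C\to\Phi_2C$ gives a morphism
$$s_0:\Phi_2C\to\Phi_2Q'$$
in $D^b(\operatorname{QCoh}(X\times X))$. It is a section of the inclusion of $\Phi_2Q'$. Its restriction to $\Phi_2Q$ is the inclusion $\Phi_2Q\to\Phi_2Q'$.

Choose $B'\supset B$ containing the $G_2$-matrix coefficients of $Q'$. None of these choices depends on $T$.

**Step 3: the integral transform.** The diagram $T\langle B\rangle\to T\langle B'\rangle\to T$ is functorial on the homotopy category. By Theorem A we may therefore assume $T=\mathbf RM$, where $M=M_F=\Gamma(U,\mathcal I)$ and $F=\Phi T$.

Consider the functor
$$\Psi(\mathcal K)=Rp_{2*}(\mathcal K\otimes^Lp_1^*F),\qquad\mathcal K\in D^b(\operatorname{QCoh}(X\times X)).$$
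The derived tensor product is defined because Lemma 2.1, applied to the sections of $\mathcal K$ over $U\times U$, gives a bounded flat resolution of $\mathcal K$.

Let $P\subset C$ be any dg submodule. The terms of $\Phi_2P\otimes p_1^*\mathcal I$ are $p_{2*}$-acyclic. Indeed, by flat base change, the higher direct images of $P^a\otimes p_1^*\mathcal I^b$ are $\mathcal O_U\otimes H^{>0}(X,P^a\otimes\mathcal I^b)$. These vanish because $P^a\otimes\mathcal I^b$ is a directed union of injectives $A\otimes\mathcal I^b$ with $A$ finite-dimensional.

Either this complex is bounded below, or $G$ is linearly reductive and $p_{2*}$ has finite cohomological dimension. In both cases it computes $Rp_{2*}$. Thus, naturally in $P$,
$$\Psi(\Phi_2P)\cong\mathcal O_U\otimes N_P,\qquad N_P:=(P\otimes M)^{G_1}.$$

We now identify the right side. An element of $N_C$ is a map $\phi:G\to\omega\otimes M$ satisfying $\phi(g)=(1\otimes g^{-1})\phi(1)$. So evaluation at $1$ identifies $N_C$ with $\omega\otimes M$, and it turns the $G_2$-action into the diagonal action. At $g=1$, the element $(e_i,0)$ acts by $-e_i$ and $(0,e_i)$ acts by $e_i$. The differential on $\mathcal O_U\otimes\omega\otimes M$ is therefore
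$$f\otimes\alpha\otimes m\ \mapsto\ (-1)^{|\alpha|}f\otimes\alpha\otimes dm+\sum f\otimes e_i\alpha\otimes x_im-\sum x_if\otimes e_i\alpha\otimes m.$$
This is the differential of $\Phi\mathbf RM$. Hence $N_C=T$, each $N_P$ is a dg submodule of $T$, and
$$\Psi(\Phi_2P)\cong\Phi N_P\tag{4}$$
compatibly with inclusions.

**Step 4: conclusion.** The group $G_2$ acts on $C\otimes M$ through the first factor only. So $T_B=(C_B\otimes M)^{G_1}\subset N_Q$, and $N_{Q'}\subset T_{B'}$. This gives
$$T\langle B\rangle\subset N_Q\subset N_{Q'}\subset T\langle B'\rangle.$$
Let $s$ be $\Psi(s_0):\Phi T\to\Phi N_{Q'}$ followed by the inclusion into $\Phi(T\langle B'\rangle)$. The two required identities follow from (4) and the two properties of $s_0$. ∎

### Proof of Theorem C

Apply Proposition 4.1 to the zero subcoalgebra, and call the result $B_1$. Let $B_0$ be the product in $k[G]$ of $B_1$ with the coefficient coalgebra of the $G$-module $E$. For every dg module $D$, the matrix coefficients of $D\langle B_1\rangle$ lie in $B_0$.

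*Claim: a bounded below minimal Tate module $D$ with $\mathfrak s(D)_{B_0}=0$ is zero.*

Indeed, $\mathfrak s(D\langle B_1\rangle)\subset\mathfrak s(D)_{B_0}=0$, so $D\langle B_1\rangle=0$. By Proposition 4.1, $\Phi D$ is a summand of $\Phi(D\langle B_1\rangle)=0$. So $D=0$ by Theorem A.

Now apply Proposition 4.1 to $B_0$, and call the result $B$. Put $T=\mathbf T(F)$ and $T'=\mathbf T(F')$. Both are bounded below. Let $f:T\langle B\rangle\to T'$ be the given isomorphism followed by the inclusion.

By (2) there is $g:T\to T'$ with $\Phi(g)=\Phi(f)\circ s$. By (2) and the second identity of Proposition 4.1, the restrictions of $f$ and $g$ to $T\langle B_0\rangle$ are homotopic. Since $d$ vanishes on $\mathfrak s(T)$ and $\mathfrak s(T')$, the maps $f$ and $g$ agree on $\mathfrak s(T)_{B_0}$.

We have $\mathfrak s(T)_{B_0}=\mathfrak s(T\langle B\rangle)_{B_0}$, and likewise for $T'$. So $f$, and hence $g$, maps $\mathfrak s(T)_{B_0}$ isomorphically onto $\mathfrak s(T')_{B_0}$. Thus $\mathfrak s(\operatorname{cone}g)_{B_0}$ is acyclic. By the claim, the minimal summand of $\operatorname{cone}g$ vanishes. So $g$ is a homotopy equivalence, and $F\cong F'$. ∎

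## 5. Proof of Theorem B

In the definitions of finite and locally finite, one may replace simple $A$ by arbitrary finite-dimensional $A$, by induction on length. By Lemma 2.3(a), one may then replace $T$ by $\operatorname{soc}T$ in the multiplicity conditions.

### Properness is sufficient

Assume $X$ is proper, and let $F\in D^b(\operatorname{coh}X)$. Coherent sheaves on a proper stack have finite-dimensional cohomology groups [Ol, Theorem 1.2]. By (1) and (3), $\mathbf T(F)$ is finite. If $G$ is linearly reductive, then $H^i(X,A^*\otimes F)=(A^*\otimes H^i(U,F))^G$ vanishes for $|i|\gg0$. So $\mathbf T(F)$ is also locally finite.

Conversely, let $T$ be a finite or locally finite Tate module. By Proposition 4.1, $\Phi T$ is a summand of $\Phi(T\langle B\rangle)$ for some $B$. The $G$-modules with coefficients in $B$ are the modules over the finite-dimensional algebra $B^*$. Hence
$$(T^i)_B\cong\operatorname{Hom}_G(B^*,T^i).$$

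If $T$ is locally finite, it follows that $T\langle B\rangle$ is finite-dimensional. Thus $\Phi T\in D^b(\operatorname{coh}X)$.

If $T$ is finite, then $T\langle B\rangle$ is finite-dimensional in each degree. Thus $\Phi T$ has coherent cohomology sheaves. Only finitely many are nonzero, by Lemma 2.2(a).

Together with Theorem A, this proves (1)⇒(2) and (1)⇒(3).

### Properness is necessary

We use the following known criterion; see [AHL, §2], where it is attributed to Rydh. We include a short proof.

**Lemma 5.1.** *Let $Y$ be a scheme of finite type over $k$. If $H^0$ and $H^1$ of every coherent sheaf on $Y$ are finite-dimensional, then $Y$ is proper.*

*Proof.* By the curve form of the valuative criterion, it suffices to show that every closed integral curve in $Y$ is proper. Normalization is finite and surjective. So we may assume that $Y$ is a regular integral curve, possibly nonseparated, with function field $R$. The complex
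$$R\to\bigoplus_{y\text{ closed}}R/\mathcal O_y$$
computes $H^*(Y,\mathcal O_Y)$.

Each closed point of $Y$ defines a place of $R/k$. If some place does not occur, then $H^0$ is infinite-dimensional by Riemann–Roch. If a place occurs at two points $y,y'$, the difference of the two components maps $H^1$ onto the infinite-dimensional space $R/\mathcal O_y$. So each place occurs exactly once, and $Y$ is the regular projective model of $R$. ∎

Assume (2) or (3). Every coherent sheaf then corresponds to a finite or locally finite Tate module. Applying formula (1) to its minimal summand shows that every coherent sheaf on $X$ has finite-dimensional cohomology groups.

Let $u\in U$ be a closed point. The induced morphism $x:\operatorname{Spec}\kappa(u)\to X$ is affine, so
$$R\Gamma(X,A^*\otimes x_*\mathcal O)=A^*\otimes\kappa(u).$$
By formula (1), the socle of $\mathbf T(x_*\mathcal O)$ lies in degree $0$ and has finite multiplicities. So $\mathbf T(x_*\mathcal O)$ is finite, and it is locally finite if $G$ is linearly reductive.

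By hypothesis $x_*\mathcal O$ is therefore coherent, which means that $x$ is finite. Its base change, the orbit map $G_{\kappa(u)}\to U$, is finite too. In particular $u$ has finite stabilizer. The locus of points with positive-dimensional stabilizer is closed and has no closed point, so it is empty. Hence $X$ has quasi-finite diagonal.

A finite type stack with quasi-finite separated diagonal admits a finite surjection $\pi:Y\to X$ from a scheme [EHKV, Theorem 2.7]. The functor $\pi_*$ preserves coherence and cohomology, so $Y$ is proper by Lemma 5.1. Thus $X$ is universally closed over $k$.

The composite $Y\to X\to X\times X$ also factors as $Y\to Y\times Y\to X\times X$, so it is finite. As $\pi$ is surjective, the diagonal of $X$ is universally closed. It is also affine and of finite type, hence finite. So $X$ is separated, and therefore proper. ∎

Theorem B also removes the semisimplicity hypothesis from Fløystad's equivariant theorem.

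**Corollary 5.2.** *Suppose $G$ has a closed linearly reductive subgroup $H$ such that $[U/H]$ is proper. Then $D^b(\operatorname{coh}X)$ is equivalent to the homotopy category of Tate modules $T$ for which every simple $H$-module has finite multiplicity in $\bigoplus_iH^i(\operatorname{soc}T)$.*

*Proof.* The restriction of $T$ to $H$ is a Tate module for $[U/H]$. Its minimal summand has socle $H^*(\operatorname{soc}T)$. Boundedness and coherence of $\Phi T$ depend only on the underlying complex on $U$. Now apply Theorem A to $G$ and Theorem B to $H$. ∎

Take $G=\mathbb G_m\times G_0$, $H=\mathbb G_m$ and $U=V\setminus0$. The corollary then describes the $G_0$-equivariant bounded derived category of $\mathbb P(W)$, for every affine algebraic group $G_0$ acting on $W$, in every characteristic. Here the Tate modules are simply the acyclic admissible modules.

## 6. Proof of Theorem D

In this section $G$-modules are $\mathrm{Cl}$-graded vector spaces. Formula (1) reads
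$$(\operatorname{soc}\mathbf T(F)^i)_a=H^i(X,F(a)).$$

### Part 1

The set $Z$ is the union of the subspaces $\langle e_i:i\notin\tau\rangle$, where $\tau$ runs over the minimal nonfaces of $\Delta$. By Theorem A, the modules in the statement are exactly the locally finite Tate modules.

The toric stack of a complete simplicial fan is proper. A nonsimplicial cone gives a point with positive-dimensional affine stabilizer, so in that case $X$ is not separated. Theorem B proves the first assertion.

For independence of the conditions, fix a minimal nonface $\tau$. Let $v\in V$ have coordinates $0$ on $\tau$ and $1$ elsewhere. Make $k[G]$ an $S$-module through the orbit map of $v$. Each graded piece of $k[G]$ is one-dimensional, so $\mathbf R(k[G])$ is locally finite.

For this module, the exactness condition for $\tau'$ says that the Koszul complex of $(x_i)_{i\in\tau'}$ on $k[G]$ is acyclic. The variable $x_i$ acts by zero if $i\in\tau$ and invertibly otherwise. So the condition fails for $\tau$ and holds for every other minimal nonface.

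### Part 2

Let $\mathbf RM\subset T$ be as in the statement. Both socles have zero differential. By Lemma 2.2(a), the $S$-linear map
$$M=H^*(\mathbf L\mathbf RM)\to H^*(\mathbf LT)$$
is identified with the injection $\operatorname{soc}\mathbf RM\to\operatorname{soc}T$.

Let $\ell$ be the class of an ample Cartier divisor, and fix $a\in\mathrm{Cl}$. For $m\gg0$, Serre's theorems give $M_{a+m\ell}=H^0(X,F(a+m\ell))$, and the higher cohomology vanishes. By the hypothesis on ranks, our injection is bijective in these degrees.

So each homogeneous $f\in S$ whose degree is a positive multiple of $\ell$ acts locally nilpotently on the cokernel. The principal open sets of such $f$ cover $U$. Hence $\Phi T\cong F$, and $T\cong\mathbf T(F)$ by Theorem A.

### Part 3

**The formula.** For each $i$, define two free dg modules over $\Lambda(e_i)$:

* $J_i$ has basis $y_ix_i^u$ in degree $-1$ and $x_i^u$ in degree $0$, for $u\ge0$;
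* $P_i$ has basis $y_ix_i^u$ in degree $0$ and $x_i^u$ in degree $1$, for $u<0$.

The symbol $y_i$ has the same $\mathrm{Cl}$-degree as $x_i$. In both modules, $e_i$ and $d$ kill $x_i^u$, and
$$e_i\cdot y_ix_i^u=x_i^u,\qquad d(y_ix_i^u)=x_i^{u+1},$$
where $x_i^0$ is read as $0$ in $P_i$. Let $\mu_i:P_i\to J_i$ send $y_ix_i^{-1}$ to $1$ and all other basis vectors to $0$. This is a morphism of dg modules, and it vanishes on the socle.

For $\sigma\subset\{1,\dots,n\}$, let $T_\sigma$ be the graded tensor product whose $i$-th factor is $P_i$ if $i\in\sigma$ and $J_i$ otherwise. It is a minimal free dg $E$-module. For $\tau\subset\sigma$, let $\mu_{\sigma\tau}:T_\sigma\to T_\tau$ apply $\mu_i$ in the positions $i\in\sigma\setminus\tau$.

Let $\mathbb F$ be the minimal $\mathbb Z^n$-graded free resolution of $k[\Delta]$ over $S'=k[z_1,\dots,z_n]$. All its shifts are squarefree, so its terms are sums of modules $S'(-\sigma)$. The substitution
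$$S'(-\sigma)\ \mapsto\ T_\sigma,\qquad\Big(S'(-\sigma)\xrightarrow{\,z^{\sigma\setminus\tau}\,}S'(-\tau)\Big)\ \mapsto\ \mu_{\sigma\tau}\tag{5}$$
is a $k$-linear additive functor. Apply it to $\mathbb F$, and let $T_\Delta$ be the total dg module.

**We claim that $T_\Delta\cong\mathbf T(\mathcal O_X)$.** The module $T_\Delta$ is free. It is minimal because $\mathbb F$ and the $T_\sigma$ are minimal and the $\mu_i$ vanish on socles.

Let $v$ be a point of $V$ with residue field $\kappa$, and put $\zeta=\{i:v_i=0\}$. The fibres of the factors are as follows.

* The complex $J_i(v_i)$ is multiplication by $x_i-v_i$ on $\kappa[x_i]$. Its cohomology is $\kappa\cdot1$, in degree $0$.
* The complex $P_i(v_i)$ is multiplication by $x_i-v_i$ on $\kappa[x_i^{\pm1}]/\kappa[x_i]$. It is acyclic if $v_i\ne0$. If $v_i=0$, its cohomology is $\kappa\cdot y_ix_i^{-1}$ in degree $0$, and $\mu_i$ induces an isomorphism on cohomology.

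By the Künneth formula, $T_\sigma(v)$ has cohomology $\kappa$ in degree $0$ if $\sigma\subset\zeta$, and is acyclic otherwise. So its cohomology is the multidegree $\zeta$ part of $\kappa\otimes S'(-\sigma)$, compatibly with the maps in (5). Since $\mathbb F$ is bounded,
$$H^*(T_\Delta(v))=\kappa\otimes H^*(\mathbb F)_\zeta=\kappa\otimes k[\Delta]_\zeta=\begin{cases}\kappa&\text{if }v\in U,\\0&\text{if }v\in Z.\end{cases}$$
Thus $T_\Delta$ is a Tate module.

For $v\in U$, this cohomology is generated by $1\otimes\dots\otimes1\in T_\emptyset$. That element defines a morphism of dg modules $k\to T_\Delta$. The induced map $\mathcal O_X=\Phi k\to\Phi T_\Delta$ is a quasi-isomorphism on every fibre. By (F2), applied on affine open subsets of $U$, it is a quasi-isomorphism. This proves the claim.

For projective space, $\mathbb F$ is multiplication by $z_1\cdots z_n$, and (5) gives the familiar splice map $e_1\cdots e_n$. In general, the ranks of $T_\Delta$ recover the known formulas for the cohomology of toric line bundles [EMS, Jo, RR]. Formula (5) also supplies the differential. It is similar in spirit to the transfer of squarefree resolutions to the exterior algebra in [AAH].

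**Arbitrary complexes.** Because the fan is complete, there is a homomorphism $\theta:\mathrm{Cl}\to\mathbb Z$ with $\theta(\deg x_i)>0$ for all $i$. Let $M$ be a bounded complex of finitely generated graded $S$-modules. Then $H^*(\mathbf RM)=H^*(k\otimes_S^LM)$ is finite-dimensional. Choose $r$ so that it vanishes in all degrees $a$ with $\theta(a)>r$, and put
$$N=\bigoplus_{\theta(a)\le r}(\mathbf RM)_a.$$
This is a finite-dimensional dg submodule, since $d$ preserves $\theta$ and each $e_i$ lowers it.

The quotient $\mathbf RM/N$ has an exhaustive increasing filtration by $\theta$, starting at $r+1$. The successive quotients are acyclic and killed by $V$. So $\mathbf L(\mathbf RM/N)$ is acyclic, and $\Phi N\cong\Phi\mathbf RM\cong F$.

Let $V$ act on $N\otimes T_\Delta$ by $v\otimes1+1\otimes v$, with the Koszul sign rule. Filtering $N$ by powers of the augmentation ideal of $E$ shows that $N\otimes T_\Delta$ is free. Moreover
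$$\mathbf L(N\otimes T_\Delta)=\mathbf LN\otimes_S\mathbf LT_\Delta.$$
Hence $N\otimes T_\Delta$ has acyclic fibres along $Z$, and $\Phi(N\otimes T_\Delta)\cong F$. By Theorem A it is homotopy equivalent to $\mathbf T(F)$. ∎

In particular,
$$H^i(X,F(a))=H^i\big(\operatorname{soc}(N\otimes T_\Delta)_a\big).$$
The module $T_\Delta$ is locally finite, because each $H^*(X,\mathcal O(a))$ is finite-dimensional for a complete fan. So the right side is the cohomology of an explicit finite-dimensional complex. This computes sheaf cohomology on every complete toric stack by finite linear algebra over the exterior algebra.
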